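\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\title{Worst outcomes and random dictatorship on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why must a truthful and efficient lottery over directions be a random dictatorship? Chen and Wang proved that it must, provided that truth is optimal under every increasing-concave evaluation of alignment and that efficiency holds whenever at most three directions are reported. In dimension three they need efficiency only at unanimous and orthogonal two-direction profiles, and in dimension two they need only unanimity. We give a short, self-contained proof of the whole statement. Envelope equations along a great circle determine the lottery when two camps disagree. With three camps we follow one number, the distance from a camp's ideal to its worst residual outcome. Against nearly antipodal opponents this distance would have to stay positive and small while falling at a fixed rate along an arc. The proof uses no Fourier analysis, no distributional derivatives and no formula for three-camp means.
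\end{abstract}

\section{Introduction}\label{sec:intro}

A group that must choose a common direction can always draw one member by lot and adopt that member's ideal. If the odds are fixed in advance, nobody gains by lying and the outcome is efficient. The procedure never compromises, however, and risk-averse members may wish for one that does.

\citet[Theorem~1]{cw-sphere} show that truthfulness and a little efficiency leave no other choice. Their participants care about the inner product of the outcome with a private ideal on the unit sphere of $\R^d$, and truth must be optimal for every increasing concave function of that product. Efficiency at profiles with at most three distinct reports then implies random dictatorship. Fewer profiles suffice when $d=3$, and unanimity suffices when $d=2$. The rule may depend on the reports in a nonmeasurable way.

Their proof works through mean outcomes. It obtains continuity of the mean from matrix-valued Hessian measures, and it uses Fourier series to determine the lottery for two camps. For three camps, it subtracts the probability guaranteed to each ideal and identifies the mean of the residual, using a uniqueness theorem for blockwise curl-free fields that rests on Fourier transforms of distributions. A Gaussian computation and numerical bounds at a specially chosen Gram matrix show that this mean is incompatible with the residual's support. The circle has a separate argument.

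We prove the same theorem with one-variable calculus and Euclidean geometry. The main change is that we never compute the residual's mean. We ask only how far its support reaches from the first camp's ideal. Suitably scaled, this distance cannot grow when the ideal moves toward an opponent. If the two opponents are nearly antipodal, two applications of this fact show that the distance is positive and at most $1/5$ on half of the equator between them. On a circle there is no room for such an outcome. In three dimensions every such outcome lies on the same side of the ideal, so the distance falls at a fixed rate as the ideal moves that way. It cannot do so and remain positive (Lemma~\ref{lem:three}).

The two-camp step also becomes shorter (Lemma~\ref{lem:binary}). The envelope theorem supplies all the regularity we need, and a monotonicity property of atoms takes the place of Fourier series. Finally, efficiency enters only through unanimity and the requirement that the outcome lie in the span of the reports. The three dimension ranges therefore follow from one statement (Proposition~\ref{prop:span}). Our subject is this characterization; we do not revisit Chen and Wang's further results on mean identification and insurance for $d\geq4$.

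\subsection{Related literature}\label{sec:literature}

The proof in \citet[Appendices~A and~B.1--B.4]{cw-sphere} is the only earlier one we know, and we keep its outline: find the binary lotteries, show that their weights are guaranteed at every profile, and exclude a residual at three camps. Several of its elementary devices also reappear here, with proofs. These are the improving map in Lemma~\ref{lem:span}, the shortfall comparisons collected in Lemma~\ref{lem:floor}, Lemma~\ref{lem:guarantee} and its argument, and the constraint \eqref{eq:merge} obtained by joining another camp. In the binary step we owe to it the ideas of averaging around a circle, propagating the lottery with a quadratic evaluation, and reaching antipodes by a limit. The direct derivation of continuity, the argument that the weight is constant, and the four steps of Appendix~\ref{app:three} are the new parts.

For deterministic rules, dictatorship results are due to \citet{sv2002} on cycles, to \citet{cps2016} on the sphere under strengthened incentive conditions, and to \citet{cw-frontier} on strictly convex frontiers. The last paper adds multiples of one report to another in order to transport Hessian measures. We use the same motion, but apply it to a scalar worst-case loss. Random dictatorship under first-order dominance incentives goes back to \citet{gibbard1977} and, for convex sets of public goods, to \citet{dps2002}.

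Judging a set of outcomes by its worst element is the pessimist's criterion of \citet{ds2000}. The envelope argument in Appendix~\ref{app:binary} is that of \citet{ms2002}, and we repeat its short proof. No result from any of these papers is assumed below.

\section{Model}\label{sec:model}

Let $N$ be a finite nonempty set of participants and let $S$ be the unit sphere of $\R^d$, where $d\geq2$. A participant with ideal $p\in S$ cares about the alignment $p\cdot x=1-\|x-p\|^2/2$ of the outcome $x\in S$. A rule $P$ assigns a Borel probability $P(r)$ on $S$ to each profile $r\in S^N$, and $X$ denotes a draw from it. The dependence on $r$ is arbitrary.

The rule is \emph{increasing-concave strategy-proof} (ICV-SP) if
\begin{equation}\label{eq:icv}
 \int\phi(p\cdot x)\,dP(p,r_{-i})(x)\geq\int\phi(p\cdot x)\,dP(s,r_{-i})(x)
\end{equation}
for all $i\in N$, all $p,s\in S$, all reports $r_{-i}$ of the others, and all bounded nondecreasing concave $\phi:[-1,1]\to\R$. A \emph{camp} is a set of participants with a common report. When a camp moves from $p$ to $s$ one member at a time, \eqref{eq:icv} applies to each move with the same $p$ and $\phi$. It therefore holds for the move of the whole camp.

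The lottery $P(r)$ is \emph{ex-post efficient} if, with probability one, no point of $S$ gives every $r_i$ at least the alignment of $X$ and some $r_i$ more. It is \emph{SD-efficient} if no lottery weakly raises all the probabilities $\Pr(r_i\cdot X\geq t)$, for $i\in N$ and $t\in\R$, and strictly raises one. The rule is \emph{unanimous} if $P(p,\ldots,p)=\delta_p$ for all $p$. Let $\mathcal E_k$ be the set of profiles with at most $k$ distinct reports. Let $\mathcal E_2^\perp$ consist of $\mathcal E_1$ and the profiles whose distinct reports are two orthogonal directions.

\section{Efficiency and control}\label{sec:main}

\subsection{The characterization}

\begin{theorem}[Chen and Wang]\label{thm:main}
For every $d\geq2$, every finite nonempty $N$ and every rule $P$, these statements are equivalent:
\begin{enumerate}
\item $P$ is ICV-SP and is ex-post efficient on $\mathcal E_3$.
\item $P$ is ICV-SP and is SD-efficient on $\mathcal E_3$.
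\item $P$ is a fixed-weight random dictatorship: for some probability vector $(\alpha_i)_{i\in N}$,
\[
 P(r)=\sum_{i\in N}\alpha_i\delta_{r_i}\qquad\text{for all }r\in S^N.
\]
\end{enumerate}
For $d\leq3$ the equivalence also holds with $\mathcal E_2$ or $\mathcal E_2^\perp$ in place of $\mathcal E_3$. For $d=2$ it holds with unanimity in place of efficiency.
\end{theorem}

We use efficiency only through the following consequence.

\begin{lemma}\label{lem:span}
Suppose that the distinct reports in $r$ are linearly independent and that $P(r)$ is efficient in either sense. Then $X$ lies in their span almost surely. If all reports equal $p$, then $P(r)=\delta_p$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the span, and choose $u$ in the span with $r_i\cdot u=1$ for all $i$. For $x\in S$, let $t(x)$ be the larger root of $\|\Pi x+tu\|^2=1$. It is nonnegative and continuous in $x$. Replacing $x$ by $x^+=\Pi x+t(x)u\in S$ raises every reported alignment by $t(x)$. If $t(X)>0$ had positive probability, this replacement would contradict both kinds of efficiency. Hence $\|\Pi X\|=1$ and $X=\Pi X=X^+$ almost surely. If all reports equal $p$, then $x^+=p$ for every $x$.
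\end{proof}

\begin{proposition}\label{prop:span}
Let $P$ be ICV-SP and unanimous. Suppose that $X$ lies almost surely in the span of the reports whenever the distinct reports are
\begin{enumerate}
\item[\textup{(i)}] two orthogonal directions, or
\item[\textup{(ii)}] three linearly independent directions.
\end{enumerate}
Then $P$ is a fixed-weight random dictatorship.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:span}, efficiency on $\mathcal E_2^\perp$ gives unanimity and (i), and efficiency on $\mathcal E_3$ gives (ii) as well. Condition (ii) is automatic for $d\leq3$, and (i) is automatic for $d=2$. So Proposition~\ref{prop:span} yields statement~3 under each set of hypotheses.

Conversely, under random dictatorship a participant's report matters only when it is selected, and truth then gives alignment one. Thus the rule is ICV-SP, and it is clearly unanimous. It is ex-post efficient because each reported ideal is someone's unique best outcome. Taking $t=1$ shows that a weakly SD-improving lottery has at least the original mass at each reported ideal. These masses sum to one, so the two lotteries coincide.
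\end{proof}

\subsection{Guaranteed control and additivity}

In the rest of the paper, $P$ satisfies the hypotheses of Proposition~\ref{prop:span}. Our basic tool says that a lie cannot raise the lowest possible alignment or make it less likely. This remains true after discarding any part that the two lotteries share.

\begin{lemma}\label{lem:floor}
Let $\mu$ be the lottery at a profile where some camp reports $p$, and let $\nu$ be the lottery after that camp changes its report. Let $\sigma$ be a measure with $0\leq\sigma\leq\mu$ and $\sigma\leq\nu$. If $\nu-\sigma$ is concentrated on $\{x:p\cdot x\geq t\}$, then so is $\mu-\sigma$, and
\[
 \mu\{x:p\cdot x=t\}\leq\nu\{x:p\cdot x=t\}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:icv} with $\phi(u)=-(t+h-u)_+$ and cancel $\sigma$:
\[
 \int(t+h-p\cdot x)_+\,d(\mu-\sigma)\leq\int(t+h-p\cdot x)_+\,d(\nu-\sigma).
\]
At $h=0$ the right side vanishes, which gives the first claim. For the second, divide by $h>0$, let $h\downarrow0$ using bounded convergence, and add $\sigma$ back.
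\end{proof}

We take $\sigma=0$ except in Appendix~\ref{app:three}. For a nonempty proper subset $A$ of $N$, let $P_A(a,b)$ be the lottery when $A$ reports $a$ and everyone else reports $b$.

\begin{lemma}\label{lem:binary}
There is $w_A\in[0,1]$ such that $P_A(a,b)=w_A\delta_a+(1-w_A)\delta_b$ for all $a,b\in S$.
\end{lemma}

Appendix~\ref{app:binary} proves this for orthogonal, acute, obtuse and antipodal pairs in turn. Put $w_N=1$, and note that $w_{N\setminus A}=1-w_A$.

\begin{lemma}\label{lem:guarantee}
If all members of a nonempty set $A$ report $a$ in $r$, then $P(r)\{a\}\geq w_A$.
\end{lemma}

\begin{proof}
If everyone outside $A$ reports $-a$, the mass at $a$ is $w_A$. Move these participants to their reports in $r$ one at a time. By Lemma~\ref{lem:floor} with $p=-a$ and $t=-1$, no move lowers the mass at $a$.
\end{proof}

\begin{lemma}\label{lem:three}
If nonempty sets $A_1,A_2,A_3$ partition $N$, then $w_{A_1}+w_{A_2}+w_{A_3}=1$.
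\end{lemma}

Appendix~\ref{app:three} proves this by the worst-outcome argument described in the introduction. It is the only place where condition (ii) is used.

\begin{proof}[Proof of Proposition~\ref{prop:span}]
Let $A,B$ be disjoint and nonempty. If they cover $N$, then $w_A+w_B=1=w_N$. Otherwise Lemma~\ref{lem:three} gives $w_A+w_B=1-w_{N\setminus(A\cup B)}=w_{A\cup B}$. Thus $w$ is additive, and the numbers $\alpha_i=w_{\{i\}}$ sum to one. Applying Lemma~\ref{lem:guarantee} to each maximal camp gives $P(r)\geq\sum_i\alpha_i\delta_{r_i}$. Both sides are probabilities, so they are equal.
\end{proof}

\section{Conclusion}

Once the binary lotteries are known, random dictatorship follows from comparisons of worst outcomes. These comparisons also explain the role of dimension. Against nearly antipodal opponents, the chord from a camp's ideal to a residual outcome is almost perpendicular both to that ideal and to the opponents' axis. Two dimensions contain no such direction. Three contain one line, along which the camp can profitably move. A fourth dimension leaves room for the committee rules of \citet[Proposition~1]{cw-sphere}, which show that condition (ii) cannot be dropped there.

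\appendix
\section*{Appendix}

Appendix~\ref{app:binary} proves Lemma~\ref{lem:binary} from Lemma~\ref{lem:floor}. Appendix~\ref{app:three} proves Lemma~\ref{lem:three} from Lemmas~\ref{lem:floor}--\ref{lem:guarantee}.

\section{Two-camp lotteries}\label{app:binary}

\begin{proof}[Proof of Lemma~\ref{lem:binary}]
Unanimity covers $a=b$. For $a\ne b$ and $X\sim P_A(a,b)$, define the two camps' normalized losses
\[
 Y=\frac{\|X-a\|^2}{\|a-b\|^2}=\frac{1-a\cdot X}{1-a\cdot b},\qquad
 Z=\frac{\|X-b\|^2}{\|a-b\|^2}=\frac{1-b\cdot X}{1-a\cdot b}.
\]
Either camp can obtain the other's ideal with certainty by copying its report, so Lemma~\ref{lem:floor} bounds both losses by one. The triangle inequality gives $\sqrt Y+\sqrt Z\geq1$. Hence, almost surely,
\begin{equation}\label{eq:range}
 0\leq Y,Z\leq1,\qquad Y+Z\geq\tfrac12.
\end{equation}
In Steps 1--4, fix any unit-speed parametrization $e:\R\to S$ of a great circle, and consider the pairs
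\[
 a=e(\alpha),\qquad b=e(\beta),\qquad \theta=\alpha-\beta\in(0,\pi).
\]
Outcomes need not lie on this circle.

\step{Step 1: Envelope equations.}
Hold $\beta$ and the outcome fixed. Since $\sin\theta\,\partial_\alpha a=a\cos\theta-b$, the quotient rule gives
\[
 \sin\theta\,\partial_\alpha Y=(1-Z+Y\cos\theta)-(1+\cos\theta)Y=1-Y-Z.
\]
Let $k\in\{1,2\}$. The function $-(1-u)^k$ is increasing and concave on $[-1,1]$. By \eqref{eq:icv}, $\E Y^k$ is therefore the minimum over $s\in S$ of
\[
 F_s(\alpha)=\int\left(\frac{1-e(\alpha)\cdot x}{1-\cos(\alpha-\beta)}\right)^k dP_A(s,b)(x),
\]
attained at $s=e(\alpha)$. The $F_s$ are smooth, with derivatives bounded locally in $\alpha$ and uniformly in $s$. So their minimum is locally Lipschitz. Wherever it is differentiable, it has the same derivative as any $F_s$ touching it from above. This proves the first equation below, and the second follows by symmetry:
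\begin{equation}\label{eq:envelope}
\begin{aligned}
 \sin\theta\,\partial_\alpha\E Y^k&=k\,\E\bigl[Y^{k-1}(1-Y-Z)\bigr],\\
 -\sin\theta\,\partial_\beta\E Z^k&=k\,\E\bigl[Z^{k-1}(1-Y-Z)\bigr].
\end{aligned}
\end{equation}
In each line, for every value of the fixed angle, the differentiated moment is locally Lipschitz in the moving angle and the equation holds almost everywhere.

\step{Step 2: Orthogonal pairs.}
Write $f(\alpha,\beta)=\E Y$ and $g(\alpha,\beta)=\E Z$, and put $T=\tan(\theta/2)$, so that $dT=d\theta/(1+\cos\theta)$. For $k=1$, the first equation in \eqref{eq:envelope} says that $\partial_\alpha(Tf)=(1-g)/(1+\cos\theta)$. Since $f$ and $g$ are bounded, we can integrate this and its counterpart from $\theta=0$:
\begin{equation}\label{eq:integral}
 Tf(\alpha,\beta)=\int_\beta^\alpha\frac{1-g(t,\beta)}{1+\cos(t-\beta)}\,dt,\qquad
 Tg(\alpha,\beta)=\int_\beta^\alpha\frac{1-f(\alpha,t)}{1+\cos(\alpha-t)}\,dt.
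\end{equation}
By Step~1, $g(t,\cdot)$ and $f(\cdot,t)$ are continuous for each $t$. Bounded convergence in \eqref{eq:integral} then makes $f$ and $g$ jointly continuous.

Let $H(T)$ be the average of $1-f-g$ as a pair with $\tan(\theta/2)=T$ rotates once around the circle. The function $H$ is bounded and continuous. Adding the identities in \eqref{eq:integral} and averaging gives
\[
 T\bigl(1-H(T)\bigr)=\int_0^T(1+H),\qquad\text{that is,}\qquad
 \frac{d}{dT}\left(T\int_0^TH\right)=0.
\]
The expression in the last parentheses tends to zero as $T\downarrow0$, so $H$ vanishes identically.

Now let $a\perp b$. Condition (i) gives $X=(1-Y)a+(1-Z)b$. The two coefficients are nonnegative and their squares sum to one. Their sum is thus at least one, so $1-Y-Z\geq0$, with equality only for $X\in\{a,b\}$. On orthogonal pairs, then, $1-f-g$ is continuous and nonnegative with average zero. It vanishes, and every orthogonal pair has a lottery concentrated on $\{a,b\}$. Let $\lambda(\alpha)$ be the mass at $e(\alpha)$ for the pair $(e(\alpha),e(\alpha-\pi/2))$.

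\step{Step 3: Acute pairs.}
Let $\theta<\pi/2$ and $b'=e(\alpha-\pi/2)$. Then $b=\xi a+\eta b'$ with $\xi,\eta>0$. Under $P_A(a,b)$, the bound $Z\leq1$ says that $b\cdot(X-a)\geq0$, or
\[
 \eta\,b'\cdot(X-a)\geq\xi(1-a\cdot X).
\]
So $b'\cdot X\geq b'\cdot a$, with equality only at $X=a$. Apply Lemma~\ref{lem:floor} to the second camp's move from $b'$ to $b$, with $t=b'\cdot a$. This gives the first inequality below, and exchanging the camps gives the second:
\[
 P_A(a,b)\{a\}\geq\lambda(\alpha),\qquad
 P_A(a,b)\{b\}\geq1-\lambda(\beta+\pi/2).
\]
Hence $\lambda(\alpha)\leq\lambda(\beta+\pi/2)$, where $\beta+\pi/2$ can be any point of $(\alpha,\alpha+\pi/2)$. The function $\lambda$ is thus nondecreasing. Being periodic, it is constant. The two masses now sum to one, so
\begin{equation}\label{eq:law}
 P_A(a,b)=\lambda\delta_a+(1-\lambda)\delta_b
\end{equation}
whenever $\theta\leq\pi/2$.

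\step{Step 4: Obtuse pairs.}
Measure the failure of \eqref{eq:law} at a pair by
\[
 D=\max\bigl\{|\E Y-(1-\lambda)|,\ \E[Y(1-Y)],\ |\E Z-\lambda|,\ \E[Z(1-Z)]\bigr\}\in[0,1].
\]
If $D=0$, then $Y,Z\in\{0,1\}$ with $\Pr(Y=0)=\lambda$ and $\Pr(Z=0)=1-\lambda$, which is \eqref{eq:law}. Clearly $|\E(1-Y-Z)|\leq2D$. By \eqref{eq:range},
\begin{align*}
 (1-Y)(1-Y-Z)&\leq(1-Y)(1-Z)\leq2(Y+Z)(1-Y)(1-Z)\\
 &\leq2Y(1-Y)+2Z(1-Z),
\end{align*}
so the left side has expectation at most $4D$. Put $\tau=\log T$, so that $d\tau=d\theta/\sin\theta$. As $a$ moves away from a fixed $b$, \eqref{eq:envelope} gives, almost everywhere,
\[
 |\partial_\tau\E Y|\leq2D,\qquad
 \partial_\tau\E[Y(1-Y)]=2\E[(1-Y)(1-Y-Z)]-\E(1-Y-Z)\leq10D.
\]
The same bounds hold for $Z$ as $b$ moves away from a fixed $a$.

Let $M(t)$ be the supremum of $D$ over pairs with $\tau\leq t$. At a pair with $t<\tau\leq t+1/20$, bound each entry of $D$ by integrating from $\tau=t$, moving $a$ for the first two entries and $b$ for the last two. The result is
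\[
 M(t+\tfrac1{20})\leq M(t)+\tfrac12M(t+\tfrac1{20}).
\]
Step~3 gives $M(0)=0$. Hence $M$ vanishes everywhere, and \eqref{eq:law} holds for all $\theta\in(0,\pi)$.

\step{Step 5: Antipodal pairs and a common weight.}
Fix $b$ on the circle. For $k=1,2$, the truthful value of $\E(1-a\cdot X)^k$ is a minimum of uniformly Lipschitz functions of $a$, so it is continuous in $a\in S$. Letting $\theta\uparrow\pi$ shows that $\E Y=\E Y^2=1-\lambda$ at $a=-b$. Thus $Y\in\{0,1\}$ there, and these two values mean $X=-b$ and $X=b$. So \eqref{eq:law} holds at antipodes too.

In particular, $\lambda=P_A(-b,b)\{-b\}$ for every $b$ on the circle. Any two points of $S$ lie on a common great circle, so this mass is the same number $w_A$ for all $b\in S$. Therefore $\lambda=w_A$ for every circle and both of its orientations. This covers all pairs.
\end{proof}

\section{Three-camp residuals}\label{app:three}

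\begin{proof}[Proof of Lemma~\ref{lem:three}]
Write $r=(r_1,r_2,r_3)$ for the three camps' reports, and put $w_i=w_{A_i}$ and $\kappa=1-w_1-w_2-w_3$. Lemma~\ref{lem:guarantee} at three distinct reports gives $\kappa\geq0$. Suppose that $\kappa>0$. The residual
\[
 R(r)=P(r)-\sum_{i=1}^3w_i\delta_{r_i}
\]
has mass $\kappa$. If the reports are distinct, it is nonnegative by Lemma~\ref{lem:guarantee}. If two camps report $s$, it equals $\kappa\delta_s$ by Lemma~\ref{lem:binary}. Its support $K(r)$ is therefore always a nonempty compact subset of $S$.

Let $r'$ arise from $r$ when camp $i$ changes its report to $s$. Lemma~\ref{lem:floor} with $\sigma=\sum_{j\ne i}w_j\delta_{r_j}$ gives
\begin{equation}\label{eq:worst}
 \min_{x\in K(r)}r_i\cdot x\ \geq\min_{x\in K(r')\cup\{s\}}r_i\cdot x.
\end{equation}
If $s=r_j$ for some $j\ne i$, then $K(r')=\{s\}$. Hence
\begin{equation}\label{eq:merge}
 r_i\cdot x\geq r_i\cdot r_j\qquad(x\in K(r),\ j\ne i).
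\end{equation}

Let $e_1,\ldots,e_d$ be the standard basis. Put $\varepsilon=1/200$, and fix the second and third reports at the nearly antipodal points
\[
 a=\varepsilon e_1+\sqrt{1-\varepsilon^2}\,e_2,\qquad
 b=\varepsilon e_1-\sqrt{1-\varepsilon^2}\,e_2,
\]
so that $1+a\cdot b=2\varepsilon^2$. Abbreviate $K(p,a,b)$ to $K(p)$, and let
\[
 \rho(p)=\max_{x\in K(p)}\|x-p\|.
\]
For the first camp, \eqref{eq:worst} reads
\begin{equation}\label{eq:radius}
 \rho(q)\leq\max_{x\in K(p)\cup\{p\}}\|x-q\|\qquad(p,q\in S).
\end{equation}
In particular $\rho(q)\leq\rho(p)+\|p-q\|$, so $\rho$ is continuous.

\step{Step 1: Moving toward an opponent.}
For $y\ne0$, write $\hat y=y/\|y\|$ and define the worst-case loss
\[
 L(y)=\tfrac12\|y\|\,\rho(\hat y)^2=\max_{x\in K(\hat y)}\bigl(\|y\|-y\cdot x\bigr).
\]
We claim that, if $c\in\{a,b\}$ and $y$ is not a multiple of $c$, then
\begin{equation}\label{eq:toward}
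 L(y+tc)\leq L(y)\qquad(t\geq0).
\end{equation}
The arithmetic--geometric mean inequality gives
\begin{equation}\label{eq:norm}
 \|y+z\|\leq\frac{\|y\|^2+\|y+z\|^2}{2\|y\|}=\|y\|+\hat y\cdot z+\frac{\|z\|^2}{2\|y\|}.
\end{equation}
For $h>0$, \eqref{eq:radius} and \eqref{eq:norm} therefore yield
\[
 L(y+hc)\leq\max_{x\in K(\hat y)\cup\{\hat y\}}
 \bigl[\|y\|-y\cdot x-h\,c\cdot(x-\hat y)\bigr]+\frac{h^2}{2\|y\|}
 \leq L(y)+\frac{h^2}{2\|y\|},
\]
because $c\cdot(x-\hat y)\geq0$ by \eqref{eq:merge}. Go from $y$ to $y+tc$ in $m$ equal steps. The segment avoids the origin, so the errors sum to $O(1/m)$. Letting $m\to\infty$ proves \eqref{eq:toward}.

\step{Step 2: The distance is positive and small.}
Let $p\in S$ satisfy $p\cdot e_2=0$ and $p\cdot e_1<0$. We show that
\begin{equation}\label{eq:bounds}
 0<\rho(p)\leq\tfrac15.
\end{equation}
Put $\gamma=-a\cdot p=-b\cdot p\in(0,\varepsilon]$. The vector $q=2\gamma p+a$ has unit length, and $b\cdot q=b\cdot a-2\gamma^2<b\cdot a$. By \eqref{eq:merge}, $q\notin K(q)$. Hence \eqref{eq:toward} gives
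\[
 0<L(q)\leq L(2\gamma p)=\gamma\rho(p)^2.
\]
For the upper bound, let $t=1/(2\varepsilon)$. Use \eqref{eq:toward}, then \eqref{eq:merge}, and then \eqref{eq:norm} with $y=-tb$ and $z=p$:
\[
 L(p)\leq L(p-tb)\leq\|p-tb\|-(p-tb)\cdot a
 \leq t(1+a\cdot b)+\frac1{2t}+2\gamma\leq4\varepsilon.
\]
Thus $\rho(p)^2\leq8\varepsilon=1/25$.

\step{Step 3: Residual outcomes lie on one side.}
For $p$ as in Step~2, take any $x\in K(p)$ other than $p$; one exists by \eqref{eq:bounds}. Let $u=(x-p)/\|x-p\|$. Since $x$ and $p$ are unit vectors, $u\cdot p=-\|x-p\|/2$. By \eqref{eq:merge}, $a\cdot u\geq0$ and $b\cdot u\geq0$, that is, $\varepsilon\,u\cdot e_1\geq\sqrt{1-\varepsilon^2}\,|u\cdot e_2|$. Consequently
\begin{equation}\label{eq:chord}
 |u\cdot p|\leq\tfrac1{10},\qquad |u\cdot e_2|\leq\tfrac1{10},\qquad u\cdot e_1\geq0.
\end{equation}
If $d=2$, then $p=-e_1$, and no unit vector satisfies \eqref{eq:chord}. This settles the circle.

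If $d\geq3$, consider the arc
\[
 p=p(\theta)=\cos\theta\,e_1+\sin\theta\,e_3,\qquad 2\pi/3\leq\theta\leq5\pi/6,
\]
and put $v=-p'(\theta)$. The reports $p,a,b$ are linearly independent, and $p,e_2,v$ is an orthonormal basis of their span. Condition (ii) places $K(p)$, and hence $u$, in this span. So \eqref{eq:chord} gives $|u\cdot v|\geq3/4$. Since $e_1=\cos\theta\,p+\sin\theta\,v$ and $\sin\theta\geq1/2$, the case $u\cdot v\leq-3/4$ would give $u\cdot e_1\leq1/10-3/8<0$. Therefore, at every point of the arc,
\begin{equation}\label{eq:side}
 v\cdot(x-p)\geq\tfrac34\|x-p\|\qquad(x\in K(p)\cup\{p\}).
\end{equation}

\step{Step 4: The distance falls too fast.}
Choose $\theta$ to minimize the continuous function $\rho(p(\theta))-\theta/2$ on $[2\pi/3,5\pi/6]$. By \eqref{eq:bounds} and $1/5<\pi/12$, its value at the right endpoint is below its value at the left. Hence $\theta>2\pi/3$. Put $p=p(\theta)$ and $\rho_0=\rho(p)>0$. For small $h>0$, the point $q=p(\theta-h)=p+hv+O(h^2)$ is on the arc.

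Let $x\in K(p)\cup\{p\}$ and $\ell=\|x-p\|\in[0,\rho_0]$. If $h\leq2\rho_0/3$, then \eqref{eq:side} gives
\[
 \|x-q\|^2\leq\ell\bigl(\ell-\tfrac32h\bigr)+O(h^2)
 \leq\rho_0\bigl(\rho_0-\tfrac32h\bigr)+O(h^2),
\]
uniformly in $x$. By \eqref{eq:radius}, $\rho(q)\leq\rho_0-\tfrac34h+O(h^2)$, which is less than $\rho_0-h/2$ for small $h$. This contradicts the choice of $\theta$. Hence $\kappa=0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem[Chatterjee et~al.(2016)]{cps2016}
S.~Chatterjee, H.~Peters, and T.~Storcken.
Locating a public good on a sphere.
\emph{Economics Letters}, 139:46--48, 2016.

\bibitem[Chen and Wang(2026a)]{cw-frontier}
S.~Chen and P.~Wang.
Strategy-proof choice on strictly convex frontiers.
arXiv:2609.26302, 2026a.

\bibitem[Chen and Wang(2026b)]{cw-sphere}
S.~Chen and P.~Wang.
Truthful compromise and insurance on a sphere.
arXiv:2611.17701, 2026b.

\bibitem[Duggan and Schwartz(2000)]{ds2000}
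J.~Duggan and T.~Schwartz.
Strategic manipulability without resoluteness or shared beliefs: Gibbard--Satterthwaite generalized.
\emph{Social Choice and Welfare}, 17:85--93, 2000.

\bibitem[Dutta et~al.(2002)]{dps2002}
B.~Dutta, H.~Peters, and A.~Sen.
Strategy-proof probabilistic mechanisms in economies with pure public goods.
\emph{Journal of Economic Theory}, 106:392--416, 2002.

\bibitem[Gibbard(1977)]{gibbard1977}
A.~Gibbard.
Manipulation of schemes that mix voting with chance.
\emph{Econometrica}, 45:665--681, 1977.

\bibitem[Milgrom and Segal(2002)]{ms2002}
P.~Milgrom and I.~Segal.
Envelope theorems for arbitrary choice sets.
\emph{Econometrica}, 70:583--601, 2002.

\bibitem[Schummer and Vohra(2002)]{sv2002}
J.~Schummer and R.~V. Vohra.
Strategy-proof location on a network.
\emph{Journal of Economic Theory}, 104:405--428, 2002.

\end{thebibliography}
\end{document}
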